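\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LT}{LT_{\mathbb{Z}}}
\newcommand{\Csh}{\mathcal{C}_{sh}(\mathbb{C})}
\newcommand{\Cas}{\mathcal{C}_{as}(\mathbb{R})}
\newcommand{\db}{\bar{\partial}}
\newcommand{\nb}{\overline{\nabla}}

\title[All smooth solutions of the skew hermitian hierarchy]{All smooth solutions of the integrable hierarchy of skew hermitian $\mathbb{Z}\times\mathbb{Z}$-matrices}
\author{Claude}
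\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~G. and G.~F. Helminck obtained solutions of the $\Csh$-hierarchy from the Iwasawa decomposition of Hilbert--Schmidt perturbations of the identity. We determine all smooth solutions of this hierarchy, without any bound on the matrix entries. Every solution is real analytic and is fixed by its initial value. It comes from an Iwasawa decomposition in which the group element is a triangular matrix that need not define a bounded operator, while the unitary factor still does. An initial value occurs if and only if an explicit sequence of power series with values in Fock space converges and has no zeros. All initial values of subpolynomial growth yield global solutions, and we find exactly which sequences occur as the leading diagonal of an initial value. The method also shows that all smooth solutions of the doubly infinite elliptic Toda lattice are real analytic.
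\end{abstract}

\maketitle

\section{Introduction}

Factorization in a group is a rich source of solutions of Lax equations for infinite matrices. Examples are the QR factorization of bounded operators in \cite{DLT} and the triangular factorizations in \cite{Widom} and \cite{AvM}. Such constructions start from data for which the factorization makes sense, and they leave open which other solutions the equations have. The Lax equations couple infinitely many unknown functions. If no bound is imposed on these functions, it is not even clear that a solution is determined by its initial value.

A.~G. and G.~F. Helminck introduced in \cite{HH} the $\Csh$-hierarchy, which deforms a commutative Lie algebra of skew hermitian band matrices. Let $G(2)(\C)$ be the group of invertible operators on $\ell^2(\Z)$ that differ from the identity by a Hilbert--Schmidt operator, and let $U(2)$ be its unitary subgroup. Their main theorem attaches to each point of $G(2)(\C)/U(2)$ a smooth solution of the hierarchy.

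Here we extend this construction to one that gives \emph{every} smooth solution, and we determine when two sets of data give the same solution. The symmetric space is replaced by a set of lower triangular matrices $g$ with positive diagonal. To $g$ belongs the initial value $L_g=g^{-1}\Lambda g$, with $\Lambda$ the shift matrix, and to $L_g$ belong the power series
\[
v_n(z)=\exp\Big(-\sum_{j\geqslant1}z_j\,\rho(L_g^j)\Big)|n\rangle,\qquad n\in\Z,
\]
where $\rho$ is the Fock representation. Each Taylor coefficient of $v_n$ is a polynomial in finitely many entries of $L_g$. We prove that a smooth solution with initial value $L_g$ exists on a polydisc if and only if all $v_n$ converge there and have no zeros. It is then unique and real analytic, and its tau functions are the $\|v_n\|^2$. The criterion holds globally if the entries of $L_g$ grow subpolynomially, even if no row or column of $L_g$ lies in $\ell^2(\Z)$. It fails on every polydisc if the leading diagonal of $L_g$ grows like a positive power. The full statement is Theorem \ref{main}.

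The $\Csh$-hierarchy is a real form of the two-dimensional Toda hierarchy of \cite{UT}. The algebraic theory of its Cauchy problem, including tau functions and their expression by fermions, can be found in \cite{UT}, \cite{Takasaki} and \cite{Takebe}, and the tau functions for diagonal $g$ are those of \cite{OS}. The new step here is the passage between formal and arbitrary smooth solutions. The closest analytic results concern Jacobi matrices, which form the special case $L_g=L_g^*$. Kotani, Xu and Zhang \cite{KXZ} constructed the first $N$ Toda flows for coefficients of size $o(|n|^{1/N})$. Zhang \cite{Zhang} found the exact class of Jacobi matrices for which the first flow exists for all times. His uniqueness proof derives analyticity from the positivity of a Hankel matrix of derivatives, and is the counterpart in one real variable of our Section \ref{sec4}. The existence results in both papers rest on spectral measures. These are not available for our matrices, which are in general not symmetric and have infinitely many diagonals. We also use three classical ideas: the theorems of Bernstein and Lelong on functions with derivatives of fixed sign, see \cite{Tarama}, Calabi's construction \cite{Calabi} of holomorphic maps from positive Taylor coefficients, and Ovsyannikov's scales of Banach spaces \cite{Ovs}.

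The paper is arranged in this way. Section \ref{sec2} treats the matrix algebra and its action on Fock space. Section \ref{sec3} recalls the hierarchy and solves it in formal power series. In Section \ref{sec4} we attach tau functions to an arbitrary smooth solution and deduce analyticity and the necessity of the criterion. Section \ref{sec5} proves its sufficiency, constructs the unitary factor and turns the criterion into growth conditions.

\section{The algebra $\LT(R)$ and its Fock module}
\label{sec2}

The coefficient algebra $R$ will be $\C$, an algebra of smooth complex valued functions, or an algebra of formal power series over $\C$ in real variables. A real element of $R$ is \emph{positive} if its values are positive, or in the last case if its constant term is. Positive elements have an inverse, a square root and a logarithm in $R$.

Let $\LT(R)$ be the algebra of matrices $X=(X_{mn})_{m,n\in\Z}$ over $R$ with finitely many nonzero diagonals above the central one. The largest $n-m$ with $X_{mn}\neq0$ is the degree of $X$. Each entry of a product in $\LT(R)$ is a finite sum. The nonzero entries of the shift matrix are $\Lambda_{n-1,n}=1$. There is a decomposition
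\begin{equation}\label{deco}
\LT(R)=P_-(R)\oplus\mathcal{SH}(R)
\end{equation}
into the lower triangular matrices with real diagonal and the skew hermitian band matrices. Write $X_+$ for the strictly upper triangular part of $X$ plus half its diagonal. The two projections are then $\pi_{sh}(X)=X_+-(X_+)^*$ and $\pi_-(X)=X-\pi_{sh}(X)$. The lower triangular matrices with positive diagonal form a group $\mathcal{P}_-(R)$.

By a \emph{Hessenberg matrix} we mean an $L\in\LT(R)$ of degree one for which all
\[
a_n:=L_{n-1,n}
\]
are positive. Then $L^m\Lambda^{-m}\in\mathcal{P}_-(R)$ for all $m\in\Z$. Hence $g_{mn}=(L^m)_{0n}$ defines an element $g$ of $\mathcal{P}_-(R)$, and it satisfies $gL=\Lambda g$. The matrices commuting with $\Lambda$ are the Toeplitz matrices. So we have

\begin{lemma}\label{Lhess}
The Hessenberg matrices are the matrices $L_g:=g^{-1}\Lambda g$ with $g\in\mathcal{P}_-(R)$. One has $L_g=L_{g'}$ if and only if $g'g^{-1}$ is a Toeplitz matrix.
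\end{lemma}

For a Hessenberg matrix $L$ and $d\geqslant1$, expansion of $L^d\cdot L$ gives
\[
a_{n+1}\cdots a_{n+d}\,L_{n+d,n}=(L^{d+1})_{nn}-a_n(L^d)_{n,n-1}-\sum_{i=n}^{n+d-1}(L^d)_{ni}L_{in}.
\]
The last sum contains only entries $L_{pq}$ with $p-q<d$. Induction on $d$ therefore yields

\begin{lemma}\label{Lrec}
Each entry of a Hessenberg matrix $L$ is a universal polynomial in finitely many of the elements $a_n^{\pm1}$, $(L^d)_{nn}$ and $(L^d)_{n,n-1}$, with $n\in\Z$ and $d\geqslant1$.
\end{lemma}

We now recall the semi-infinite wedge space $F$, see \cite{KR}. It has a basis of vectors $|S\rangle=e_{s_1}\wedge e_{s_2}\wedge\cdots$, where $S=\{s_1<s_2<\cdots\}$ runs over the subsets of $\Z$ that differ from $\Z_{\geqslant0}$ in finitely many elements. We make this basis orthonormal, with an inner product that is linear in the first variable, and write $\overline F$ for the completion. Put $|n\rangle=|\Z_{\geqslant n}\rangle$. The operators $\psi_i=e_i\wedge\cdot$ anticommute and satisfy $\psi_i\psi_j^*+\psi_j^*\psi_i=\delta_{ij}$. Let $\varepsilon_i=1$ for $i\geqslant0$ and $\varepsilon_i=0$ for $i<0$. For $X\in\LT(R)$ put
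\[
\rho(X)=\sum_{i,j}X_{ij}(\psi_i\psi_j^*-\delta_{ij}\varepsilon_i).
\]
Only finitely many terms act nontrivially on a given $|S\rangle$. This is clear for $i=j$. For $i\neq j$ one needs $j\in S$ and $i\notin S$, so $j$ is bounded below and $i$ is bounded above, while $j-i$ is at most the degree of $X$. Thus $\rho(X)$ acts on $F(R)=R\otimes F$, whatever the size of the entries of $X$. For a band matrix, $\rho(X^*)$ is the adjoint of $\rho(X)$.

Introduce the finite sums
\[
\kappa_n(X,Y)=\sum_{i<n\leqslant j}X_{ji}Y_{ij},\qquad\kappa=\kappa_0 .
\]
Then
\begin{align}
[\rho(X),\rho(Y)]&=\rho([X,Y])+\kappa(X,Y)-\kappa(Y,X),\label{comm}\\
[\rho(X),\psi_j]&=\sum_iX_{ij}\psi_i.\label{commpsi}
\end{align}
For matrix units this follows from the anticommutation relations. The general case reduces to that one, since for bounded degrees the action of either side on $|S\rangle$ involves only finitely many entries of $X$ and $Y$. Define $\chi_n(X)$ by $\chi_0(X)=0$ and $\chi_n(X)-\chi_{n+1}(X)=X_{nn}$. The definition of $\rho$ gives
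\begin{align}
\rho(X)|n\rangle&=\chi_n(X)|n\rangle+\sum_{i<n\leqslant j}X_{ij}\psi_i\psi_j^*|n\rangle,\label{vac1}\\
\big\langle\rho(X)\rho(Y)|n\rangle,|n\rangle\big\rangle&=\chi_n(X)\chi_n(Y)+\kappa_n(X,Y).\label{vac2}
\end{align}

\begin{lemma}\label{Lsym}
For $L\in\LT(R)$ and $j,k\geqslant1$ one has $\kappa(L^j,L^k)=\kappa(L^k,L^j)$. In particular the operators $\rho(L^j)$, $j\geqslant1$, commute.
\end{lemma}

\begin{proof}
Consider the matrices $Z$ whose nonzero entries $Z_{pq}$ have $p$ bounded below and $q$ bounded above. They form a two-sided ideal in $\LT(R)$, and $\tr(XZ)=\tr(ZX)$ for $X\in\LT(R)$, both sides being the same finite sum. Let $\Pi=\diag(\varepsilon_i)$. Each $[Y,\Pi]$ lies in this ideal and has zero diagonal, and $\tr(X[Y,\Pi])=\kappa(X,Y)-\kappa(Y,X)$. By the Leibniz rule,
\[
\tr(L^j[L^k,\Pi])=k\tr(L^{j+k-1}[L,\Pi])=\frac{k}{j+k}\tr[L^{j+k},\Pi]=0.\qedhere
\]
\end{proof}

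\section{The integrable hierarchy}
\label{sec3}

The basic directions of the hierarchy are
\[
G_{j1}=\Lambda^j-\Lambda^{-j},\qquad G_{j2}=i(\Lambda^j+\Lambda^{-j}),\qquad j\geqslant1 .
\]
We omit the direction $i\Id$ of \cite{HH}, since all solutions are constant along it. To each index $\sigma=j1$ or $j2$ belong a real variable $t_\sigma$ and the derivation $\partial_\sigma=\partial/\partial t_\sigma$. We put
\[
z_j=t_{j1}+it_{j2},\qquad\partial_j=\tfrac12(\partial_{j1}-i\partial_{j2}),\qquad\db_j=\tfrac12(\partial_{j1}+i\partial_{j2}).
\]
Let $\C^{(\infty)}=\bigcup_N\C^N$ be the space of finitely supported sequences $z=(z_j)$. A \emph{polydisc} in this space is a set
\[
\Omega=\{z\in\C^{(\infty)}\mid |z_j|<r_j\text{ for all }j\},\qquad0<r_j\leqslant\infty .
\]
A function on $\Omega$ is called smooth, or real analytic, if its restriction to each $\Omega_N=\Omega\cap\C^N$ is. The word \emph{global} refers to $\Omega=\C^{(\infty)}$. We work with $R=C^\infty(\Omega)$ and with the algebra $R=\C[[t]]$ of formal power series in all $t_\sigma$. In both, a closed one-form has a unique primitive vanishing at the origin. Taylor expansion at the origin is a homomorphism of differential algebras from the first to the second, and it is injective on real analytic functions.

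In \cite{HH} the coefficients are smooth functions on the space $\ell_1$ of summable sequences. Such a function is determined by its restriction to the dense subspace $\C^{(\infty)}$. Our class of solutions therefore contains the class considered there.

A \emph{solution of the $\Csh$-hierarchy} is a family $\mathcal{G}_\sigma=KG_\sigma K^{-1}$, with $K\in\mathcal{P}_-(R)$, such that
\[
\partial_\sigma(\mathcal{G}_{\sigma'})=[\mathcal{B}_\sigma,\mathcal{G}_{\sigma'}]\quad\text{for all }\sigma,\sigma',\qquad\text{where }\mathcal{B}_\sigma=\pi_{sh}(\mathcal{G}_\sigma).
\]
The family is equivalent to the single Hessenberg matrix $L=K\Lambda K^{-1}=\frac12(\mathcal{G}_{11}-i\mathcal{G}_{12})$. With $B_j=(L^j)_+$ we have $\mathcal{B}_{j1}=B_j-B_j^*$ and $\mathcal{B}_{j2}=i(B_j+B_j^*)$. By Lemma \ref{Lhess} a solution is thus the same as a Hessenberg matrix $L$ with
\begin{equation}\label{Lax}
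\partial_j(L)=[B_j,L],\qquad\db_j(L)=-[B_j^*,L],\qquad j\geqslant1 .
\end{equation}

Put $\mathcal{A}_\sigma=\mathcal{B}_\sigma-\mathcal{G}_\sigma\in P_-(R)$. As in \cite[Section 3]{HH}, the Lax equations give
\begin{equation}\label{ZC}
\partial_\sigma\mathcal{B}_{\sigma'}-\partial_{\sigma'}\mathcal{B}_\sigma-[\mathcal{B}_\sigma,\mathcal{B}_{\sigma'}]
=\partial_\sigma\mathcal{A}_{\sigma'}-\partial_{\sigma'}\mathcal{A}_\sigma-[\mathcal{A}_\sigma,\mathcal{A}_{\sigma'}]=0 .
\end{equation}
The first equality is found by substitution and the second follows from (\ref{deco}). These relations imply that every solution has a dressing operator satisfying the Sato--Wilson equations.

\begin{lemma}\label{LSW}
Let $L$ be a solution with $L(0)=L_g$, $g\in\mathcal{P}_-(\C)$. There is a unique $K\in\mathcal{P}_-(R)$ with
\begin{equation}\label{SW}
\partial_\sigma(K)=\mathcal{A}_\sigma K\ \text{ for all }\sigma,\qquad K(0)=g^{-1}.
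\end{equation}
It satisfies $L=K\Lambda K^{-1}$, and its entries are real analytic if those of $L$ are.
\end{lemma}

\begin{proof}
On lower triangular matrices, restriction of both indices to a finite interval is an algebra homomorphism. For each interval, (\ref{SW}) is therefore a finite linear system, compatible by (\ref{ZC}). It has a unique solution, formally and on each convex set $\Omega_N$, and this solution is real analytic if the coefficients are. By uniqueness the solutions fit together. The diagonal of $K$ is positive because that of $\mathcal{A}_\sigma$ is real. Finally $\partial_\sigma(L)=[\mathcal{A}_\sigma,L]$, so $K^{-1}LK$ is constant and equals $\Lambda$.
\end{proof}

Next we solve the hierarchy formally. The series $\varphi_0=\exp(\sum_\sigma t_\sigma G_\sigma)$ lies in the algebra $\LT(\C)[[t]]$, which contains $\LT(\C[[t]])$.

\begin{proposition}\label{Pformal}
For each $g\in\mathcal{P}_-(\C)$ there is a unique decomposition
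\begin{equation}\label{Iw}
\varphi_0\,g=K^{-1}U,
\end{equation}
where $K\in\mathcal{P}_-(\C[[t]])$ and $U$ is a power series in band matrices with $U(0)=\Id$ and $UU^*=\Id$. The matrix $L=K\Lambda K^{-1}$ is the only formal solution with $L(0)=L_g$. Moreover, $K$ satisfies (\ref{SW}) and $\partial_\sigma(U)=\mathcal{B}_\sigma U$.
\end{proposition}

\begin{proof}
We solve $(\Id+p)\,g^{-1}\varphi_0g=\exp(Y)$ for series $p$ and $Y$ without constant term and with coefficients in $P_-(\C)$ and $\mathcal{SH}(\C)$ respectively. At each monomial this equation expresses the coefficient of $Y-p$ in coefficients of lower order. So (\ref{deco}) solves it recursively, and we take $K=(\Id+p)g^{-1}$ and $U=\exp(Y)$. For a second decomposition we get $K'K^{-1}=U'U^*$. A nonconstant term of lowest order of this series has its coefficient in both summands of (\ref{deco}), so the series equals $\Id$.

Differentiation of $K\varphi_0g=U$ gives $\partial_\sigma(K)K^{-1}+\mathcal{G}_\sigma=\partial_\sigma(U)U^*$, and the right hand side is skew hermitian. Applying $\pi_-$ and $\pi_{sh}$ gives the equations for $K$ and $U$. Hence $\partial_\sigma(L)=[\mathcal{A}_\sigma,L]=[\mathcal{B}_\sigma,L]$. The equations (\ref{Lax}) determine all Taylor coefficients of a solution recursively from $L(0)$, which gives uniqueness.
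\end{proof}

For $g\in G(2)(\C)$, the identity (\ref{Iw}) is the Taylor expansion of the Iwasawa decomposition used in \cite{HH}. Our task is to find all $g$ for which it comes from functions on $\Omega$, and to show that no other smooth solutions exist.

\section{Tau functions and analyticity}
\label{sec4}

Let $L$ be a solution over $R=C^\infty(\Omega)$ or $R=\C[[t]]$, and let $K$ be as in Lemma \ref{LSW}. On $F(R)$ consider the operators
\[
D_j=\partial_j-\rho(B_j),\qquad\overline D_j=\db_j+\rho(B_j^*).
\]
They are linear combinations of the $\partial_\sigma-\rho(\mathcal{B}_\sigma)$. By (\ref{ZC}) and (\ref{comm}), the commutator of any two of them is multiplication by an element of $R$. From (\ref{Lax}) and (\ref{comm}) we get
\begin{equation}\label{DJ}
[D_j,\rho(L^k)]=\kappa(L^k,L^j),\qquad[\overline D_j,\rho(L^k)]=\kappa(B_j^*,B_k).
\end{equation}
Since $\rho(L^k)$ commutes with $R$, the Jacobi identity shows that for fixed $k$ the right hand sides of (\ref{DJ}) are the components of a closed one-form. So there are $\phi_k\in R$ with
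\[
\phi_k(0)=0,\qquad\partial_j\phi_k=\kappa(L^k,L^j),\qquad\db_j\phi_k=\kappa(B_j^*,B_k).
\]
The matrix $(\partial_j\phi_k)$ is symmetric by Lemma \ref{Lsym}, and $(\db_j\phi_k)$ is hermitian by the definition of $\kappa$. Hence the real form $\sum_k(\phi_k\,dz_k+\bar\phi_k\,d\bar z_k)$ is closed as well. Let $\tau_0$ be the positive element of $R$ with $\tau_0(0)=1$ and $\partial_k\log\tau_0=\phi_k$. The other \emph{tau functions} of $L$ are defined by
\[
\frac{\tau_{n+1}}{\tau_n}=\Big(\frac{K_{nn}(0)}{K_{nn}}\Big)^2,\qquad n\in\Z .
\]
Equation (\ref{SW}) implies $\partial_j(K)=(B_j-L^j)K$, so that $\partial_j\log K_{nn}=-\frac12(L^j)_{nn}$. Therefore
\begin{equation}\label{dlog}
\partial_j\log\tau_n=\phi_j-\chi_n(L^j).
\end{equation}

Now put
\[
\nabla_j=D_j+\tfrac12\phi_j,\qquad\nb_j=\overline D_j-\tfrac12\bar\phi_j,\qquad H_k=\phi_k-\rho(L^k),\qquad s_n=\tau_n^{1/2}|n\rangle .
\]
The $H_k$ commute with each other by Lemma \ref{Lsym}, and with all $\nabla_j$ and $\nb_j$ by (\ref{DJ}). As $\rho(B_j^*)$ is the adjoint of $\rho(B_j)$, we have for $x,y\in F(R)$
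\begin{equation}\label{metric}
\partial_j\langle x,y\rangle=\langle\nabla_jx,y\rangle+\langle x,\nb_jy\rangle,\qquad
\db_j\langle x,y\rangle=\langle\nb_jx,y\rangle+\langle x,\nabla_jy\rangle .
\end{equation}
Formula (\ref{vac1}) gives
\[
\rho(B_j)|n\rangle=\big(\rho(L^j)-\tfrac12\chi_n(L^j)\big)|n\rangle,\qquad\rho(B_j^*)|n\rangle=\tfrac12\overline{\chi_n(L^j)}\,|n\rangle .
\]
With (\ref{dlog}) this yields $\nabla_js_n=H_js_n$ and $\nb_js_n=0$. Hence, for every finitely supported multi-index $\alpha$,
\begin{equation}\label{hol}
\nabla_jH^\alpha s_n=H_jH^\alpha s_n,\qquad\nb_jH^\alpha s_n=0 .
\end{equation}

\begin{proposition}\label{Ptau}
The tau functions of a solution satisfy
\begin{equation}\label{Gram}
\partial^\alpha\db^\beta\tau_n=\langle H^\alpha s_n,H^\beta s_n\rangle
\end{equation}
for all $\alpha$ and $\beta$. For $d\geqslant1$ one has
\begin{equation}\label{recover}
\begin{gathered}
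a_n=a_n(0)\frac{\sqrt{\tau_{n+1}\tau_{n-1}}}{\tau_n},\qquad(L^d)_{nn}=\partial_d\log\frac{\tau_{n+1}}{\tau_n},\\
a_n(L^d)_{n,n-1}=\partial_1\partial_d\log\tau_n .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Starting from $\tau_n=\langle s_n,s_n\rangle$, formula (\ref{Gram}) follows by induction from (\ref{metric}) and (\ref{hol}). The first formula in (\ref{recover}) follows from $a_n=K_{n-1,n-1}/K_{nn}$ and the second from (\ref{dlog}). By (\ref{Gram}), (\ref{vac2}) and (\ref{dlog}),
\[
\tau_n^{-1}\partial_d\partial_1\tau_n=(\partial_d\log\tau_n)(\partial_1\log\tau_n)+\kappa_n(L^d,L),
\]
and $\kappa_n(L^d,L)=a_n(L^d)_{n,n-1}$. This is the third formula.
\end{proof}

By (\ref{Gram}) the derivatives of $\tau_n$ form a Gram matrix at every point. This positivity takes the place of a bound on $L$, through the following variant of the theorems of Bernstein and Lelong.

\begin{lemma}\label{LBL}
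Let $f$ be smooth on an open set $O\subset\C^N$, and suppose that the matrix $(\partial^\alpha\db^\beta f(w))_{\alpha,\beta}$ is positive semidefinite for all $w\in O$. Then $f$ is real analytic. If $\Delta\subset O$ is a closed polydisc with center $w$ and radii $r=(r_1,\dots,r_N)$, then
\begin{equation}\label{Piz}
\sum_\alpha\frac{\partial^\alpha\db^\alpha f(w)}{(\alpha!)^2}\,r^{2\alpha}\leqslant\max_\Delta f .
\end{equation}
\end{lemma}

\begin{proof}
Let first $h$ be a smooth function of one complex variable with $(\partial\db)^kh\geqslant0$ for all $k\geqslant0$. Let $M_h(r)$ be its mean over the circle with center $w$ and radius $r$. Green's formula reads
\[
M_h(r)=h(w)+\int_0^r4s\log(r/s)\,M_{\partial\db h}(s)\,ds .
\]
Since $\int_0^r4s^{2k+1}\log(r/s)\,ds=r^{2k+2}/(k+1)^2$, induction on $m$ gives
\[
M_h(r)\geqslant\sum_{k=0}^m\frac{(\partial\db)^kh(w)}{(k!)^2}\,r^{2k}.
\]
All $\partial^\alpha\db^\alpha f$ are nonnegative, so we may apply this inequality to the variables one after another. It follows that the sum in (\ref{Piz}) is at most the mean of $f$ over the torus $|z_j-w_j|=r_j$, which proves (\ref{Piz}). The Cauchy--Schwarz inequality for the semidefinite matrix then gives
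\[
|\partial^\alpha\db^\beta f(w)|\leqslant\alpha!\,\beta!\,r^{-\alpha-\beta}\max_\Delta f .
\]
This bound is locally uniform in $w$, so $f$ is real analytic by Taylor's theorem.
\end{proof}

At the origin $H_k$ equals $-\rho(L(0)^k)$ and $s_n$ equals $|n\rangle$. This leads us to attach to each constant Hessenberg matrix $L_0$ the formal series
\begin{equation}\label{vn}
v_n(z)=\sum_\alpha v_{n,\alpha}z^\alpha,\qquad v_{n,\alpha}=\frac{(-1)^{|\alpha|}}{\alpha!}\prod_{j\geqslant1}\rho(L_0^j)^{\alpha_j}|n\rangle\in F .
\end{equation}

\begin{definition}\label{Dadm}
The matrix $L_0$ is \emph{$\Omega$-admissible} if for all $n\in\Z$ and $z\in\Omega$
\[
\sum_\alpha\|v_{n,\alpha}\|\,|z^\alpha|<\infty\qquad\text{and}\qquad v_n(z)\neq0\text{ in }\overline F .
\]
We call $g\in\mathcal{P}_-(\C)$ $\Omega$-admissible if $L_g$ is.
\end{definition}

For a smooth or formal solution with $L(0)=L_0$, formula (\ref{Gram}) shows that the Taylor series of $\tau_n$ is
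\begin{equation}\label{Taylor}
\sum_{\alpha,\beta}\langle v_{n,\alpha},v_{n,\beta}\rangle z^\alpha\bar z^\beta .
\end{equation}
Suppose that $L$ is smooth on $\Omega$ and apply Lemma \ref{LBL} to $\tau_n$ on each $\Omega_N$. Then all $\tau_n$ are real analytic, and by (\ref{recover}) and Lemma \ref{Lrec} so are all entries of $L$. The Taylor series of $L$ is a formal solution, so by Proposition \ref{Pformal} it is determined by $L_0$. Next, (\ref{Piz}) at $w=0$ says that $\sum_\alpha\|v_{n,\alpha}\|^2|z^\alpha|^2<\infty$ on $\Omega_N$. Since $\Omega_N$ is open, (\ref{vn}) converges absolutely there. The real analytic functions $\|v_n\|^2$ and $\tau_n$ have the same Taylor series and are therefore equal. In particular $v_n$ has no zeros. This proves

\begin{proposition}\label{Pnec}
Every smooth solution $L$ on $\Omega$ is real analytic and is determined by $L(0)$. The matrix $L(0)$ is $\Omega$-admissible and $\tau_n=\|v_n\|^2$ on $\Omega$.
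\end{proposition}

\begin{example}\label{Etoda}
The first flow leads to the elliptic Toda lattice
\begin{equation}\label{2D}
\partial\db\log a_n^2=a_{n+1}^2-2a_n^2+a_{n-1}^2,\qquad n\in\Z .
\end{equation}
The argument above shows, without use of the higher flows, that \emph{all smooth positive solutions of (\ref{2D}) on an open subset of $\C$ are real analytic}. On a small disc choose positive $\tau_0,\tau_1$ with $\partial\db\log\tau_n=a_n^2$ for $n=0,1$, and define the other $\tau_n$ by $\tau_{n+1}\tau_{n-1}=a_n^2\tau_n^2$. By (\ref{2D}), $\partial\db\log\tau_n=a_n^2$ for all $n$. Let $B$ have the nonzero entries $B_{n-1,n}=a_n$ and $B_{nn}=\frac12\partial\log(\tau_{n+1}/\tau_n)$. Comparing entries gives $\partial B^*+\db B=[B,B^*]$. Define $\nabla$, $\nb$ and $s_n$ as before, with $\phi=\partial\log\tau_0$. Then $\nb s_n=0$ and, by (\ref{comm}), $[\nabla,\nb]=a_0^2-\partial\db\log\tau_0=0$. Hence $\partial^k\db^l\tau_n=\langle\nabla^ks_n,\nabla^ls_n\rangle$ and Lemma \ref{LBL} applies. Solutions that depend only on $\operatorname{Re}z$ are those of the Toda chain, for which analyticity of global solutions was shown in \cite{Zhang}.
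\end{example}

\section{The construction of all solutions}
\label{sec5}

Let $g$ be $\Omega$-admissible. The functions $\tau_n:=\|v_n\|^2$ are positive and real analytic on $\Omega$. By (\ref{Taylor}), their Taylor series are the tau functions of the formal solution in Proposition \ref{Pformal}. Insert these functions in the right hand sides of (\ref{recover}), and the results in the polynomials of Lemma \ref{Lrec}. This produces a Hessenberg matrix $L$ with real analytic entries on $\Omega$ whose Taylor series is the formal solution. Each entry of $\partial_\sigma(L)-[\mathcal{B}_\sigma,L]$ is real analytic and has Taylor series zero, so it vanishes. Thus $L$ is a solution on $\Omega$ with $L(0)=L_g$. By Lemma \ref{LSW}, the factor $K$ in (\ref{Iw}) is the Taylor series of a real analytic dressing operator for $L$.

We turn to the factor $U$. For $x,y\in\overline F$ let $\mu(x,y)$ be the column vector with entries $\langle x,\psi_iy\rangle$, $i\in\Z$. The anticommutation relations give $\|\sum c_i\psi_i\|^2\leqslant\sum|c_i|^2$. Hence $\mu(x,y)$ lies in $\ell^2(\Z)$ and has norm at most $\|x\|\,\|y\|$. We denote the standard basis of $\ell^2(\Z)$ by $\{e_n\}$.

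\begin{proposition}\label{Punit}
Let $g$ be $\Omega$-admissible. The $n$-th column of $U^*$ is the Taylor series of the real analytic map
\[
u_n=\frac{\mu(v_n,v_{n+1})}{\|v_n\|\,\|v_{n+1}\|}:\Omega\to\ell^2(\Z).
\]
For each $z\in\Omega$ the $u_n(z)$ form an orthonormal basis of $\ell^2(\Z)$.
\end{proposition}

\begin{proof}
We first work over $R=\C[[t]]$. For $x,y\in F(R)$ the vector $\mu(x,y)$ has finite support, and (\ref{metric}) and (\ref{commpsi}) give
\begin{align*}
(\partial_j-B_j)\mu(x,y)&=\mu(\nabla_jx,y)+\mu(x,\nb_jy),\\
(\db_j+B_j^*)\mu(x,y)&=\mu(\nb_jx,y)+\mu(x,\nabla_jy).
\end{align*}
By Proposition \ref{Pformal}, $\partial_j(U^*)=-U^*B_j$ and $\db_j(U^*)=U^*B_j^*$. With (\ref{hol}) we find
\[
\partial^\alpha\db^\beta\big(U^*\mu(s_n,s_{n+1})\big)=U^*\mu(H^\alpha s_n,H^\beta s_{n+1}).
\]
Evaluation at the origin shows that $U^*\mu(s_n,s_{n+1})=\mu(v_n,v_{n+1})$ as formal series. Since $\mu(s_n,s_{n+1})=\sqrt{\tau_n\tau_{n+1}}\,e_n$, the first claim follows.

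The identities $\langle u_n,u_m\rangle=\delta_{nm}$ and $\partial_\sigma(u_n)=-\sum_m(\mathcal{B}_\sigma)_{mn}u_m$, where the sum is finite, hold for the Taylor series and hence on $\Omega$. Let $x\in\ell^2(\Z)$ be orthogonal to all $u_n(w)$ for some $w\in\Omega$. By the second identity, all derivatives of the real analytic functions $\langle u_n,x\rangle$ vanish at $w$. So these functions vanish identically. As $u_n(0)=e_n$, we get $x=0$.
\end{proof}

Next we relate admissibility to the size of the entries. In the following three statements $L$ is a constant Hessenberg matrix. We call it \emph{$(n,N)$-regular} if its series $v_n$ converges absolutely on $\C^N$ and has no zeros there.

\begin{lemma}\label{LOvs}
If $|L_{pq}|\leqslant C(1+|q|)^{1/(4N)}$ for all $p,q$, then $L$ is $(n,N)$-regular for every $n$.
\end{lemma}

\begin{proof}
Fix $n$. The constants below may depend on $L$, $n$ and $N$. For $j\leqslant N$, the entry $(L^j)_{q+k,q}$ vanishes if $k<-N$. Otherwise it is a sum of products of $j$ entries of $L$ with indices in $[q-N,q+k+N]$. Hence
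\begin{equation}\label{entry}
|(L^j)_{q+k,q}|\leqslant C_1(1+|k|)^{N+1}(1+|q|)^{1/4}.
\end{equation}

Call the elements of $S\setminus\Z_{\geqslant n}$ the particles of $S$, and those of $\Z_{\geqslant n}\setminus S$ its holes. Only sets with the same number $d$ of particles and holes occur in $v_n$. The energy $E$ of such a set is the sum of its holes minus the sum of its particles. Then $d^2\leqslant E$, and all particles and holes lie within distance $E$ of $n$. Let $F^E$ be the span of the $|S\rangle$ of energy $E$.

Let $T_{jk}$ be the image under $\rho$ of the diagonal of $L^j$ formed by the positions $(q+k,q)$. It maps $F^E$ to $F^{E-k}$. For $k\neq0$ it replaces an element $q\in S$ by $q+k\notin S$. Then $q$ is a particle, or $q+k$ is a hole, or $q+k<n\leqslant q$. This leaves at most $2\sqrt E+|k|$ values of $q$, all with $|q-n|\leqslant E+|k|$. Counting the reverse moves in the same way, we see that the matrix of $T_{jk}$ on $F^E$ has at most $2\sqrt{E+|k|}+|k|$ nonzero entries in each row and column. With (\ref{entry}) we get
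\begin{equation}\label{Tjk}
\|T_{jk}|_{F^E}\|\leqslant C_2(1+|k|)^{N+3}(1+E)^{3/4}.
\end{equation}
The operator $T_{j0}$ multiplies $|S\rangle$ by $\chi_n(L^j)+\sum\pm(L^j)_{qq}$, with $q$ running over the particles and holes. So (\ref{Tjk}) holds for $k=0$ too.

For $1\leqslant\theta\leqslant3$ let $F_\theta\subset\overline F$ be the Banach space of sums $x=\sum_Ex_E$, $x_E\in F^E$, with norm $\|x\|_\theta=\sum_Ee^{\theta E}\|x_E\|$. Summing (\ref{Tjk}) over $k\geqslant-N$ against the weights $e^{-\theta k}$, we obtain for $1\leqslant\theta<\theta+\eta\leqslant3$
\[
\|\rho(L^j)x\|_\theta\leqslant C_3\sum_Ee^{\theta E}(1+E)^{3/4}\|x_E\|\leqslant C_4\,\eta^{-3/4}\|x\|_{\theta+\eta}.
\]
Take $\eta=1/m$. A product of $m$ operators $\rho(L^j)$ with $j\leqslant N$ then has norm at most $C_4^mm^{3m/4}$, both from $F_3$ to $F_2$ and from $F_2$ to $F_1$. Since $\sum_mc^mm^{3m/4}/m!$ is finite for every $c>0$, the series $v_n$ converges absolutely on $\C^N$. For the same reason, with $M=\sum_{j\leqslant N}z_j\rho(L^j)$, the series $e^{-M}:F_3\to F_2$ and $e^M:F_2\to F_1$ converge absolutely in operator norm. Multiplying them gives $e^Mv_n(z)=|n\rangle$, so $v_n(z)\neq0$.
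\end{proof}

Let $W=\diag(W_i)$ be a positive constant diagonal matrix. Let $\widehat W$ multiply $|S\rangle$ by the product of the $W_i$ over the particles of $S$, divided by their product over the holes. Then $\widehat W\rho(X)\widehat W^{-1}=\rho(WXW^{-1})$ and $\widehat W|n\rangle=|n\rangle$. So the series $v_n$ of $L$ is obtained by applying $\widehat W^{-1}$ to that of $WLW^{-1}$. If $W_i\geqslant W_j$ whenever $i<n\leqslant j$, then $\widehat W^{-1}$ is an injective contraction on the closed span of the $F^E$. We conclude

\begin{lemma}\label{Lcomp}
Suppose that $W_i\geqslant W_j$ whenever $i<n\leqslant j$. If $WLW^{-1}$ is $(n,N)$-regular, then so is $L$.
\end{lemma}

We consider two growth conditions. The first asks that for every $\epsilon>0$ there is a $C_\epsilon$ with
\begin{equation}\label{slow}
|L_{pq}|\leqslant C_\epsilon(2+|p|+|q|)^{\epsilon(p-q+2)}\qquad\text{for all }p\geqslant q-1 .
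\end{equation}
This allows subpolynomial growth along the diagonals together with exponential growth across them. The second concerns only the leading diagonal:
\begin{equation}\label{lead}
\limsup_{k\to\infty}\frac{\log(a_1a_2\cdots a_k)}{k\log k}\leqslant0,\qquad
\limsup_{k\to\infty}\frac{\log(a_{-1}a_{-2}\cdots a_{-k})}{k\log k}\leqslant0 .
\end{equation}

\begin{proposition}\label{Pgrowth}
For a constant Hessenberg matrix $L$ the following holds.
\begin{enumerate}
\item[(a)] If $L$ satisfies (\ref{slow}), then it is globally admissible.
\item[(b)] If $L$ is $\Omega$-admissible for some polydisc $\Omega$, then it satisfies (\ref{lead}).
\item[(c)] If the $a_n$ are the only nonzero entries of $L$ and satisfy (\ref{lead}), then $L$ is globally admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $N$, put $\delta=1/(8N)$ and choose $W$ with $W_i/W_{i+1}=(8+8|i|)^\delta$. Write $k=p-q$ and $\nu=2+|p|+|q|$. For $k\geqslant1$ let $h$ be the maximum of $1+|i|$ over $q\leqslant i<p$. Then $\nu\leqslant4h$ and $k\leqslant2h$. The maximum is attained at an end of the interval, and the $\lceil k/4\rceil$ indices nearest to that end satisfy $1+|i|\geqslant h-k/4\geqslant\nu/8$. Hence $W_q/W_p\geqslant\nu^{\delta k/4}$. Taking $\epsilon=\delta/8$ in (\ref{slow}) gives
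\[
|(WLW^{-1})_{pq}|\leqslant C_\epsilon\,\nu^{\delta(2-k)/8}\qquad\text{for }k\geqslant0 .
\]
For $k=-1$ the entry is $O(\nu^{9\delta/8})$. So all entries of $WLW^{-1}$ are bounded by a constant times $(1+|q|)^{2\delta}$, and Lemmas \ref{LOvs} and \ref{Lcomp} apply for every $n$.

(b) Fix $n$ and $j$. The sets
\[
S_m=\{n-jm\}\cup\Z_{\geqslant n+1},\qquad S_m'=\Z_{\geqslant n-1}\setminus\{n-1+jm\}
\]
have energy $jm$. Hence only the leading diagonal of $L^j$ contributes to their coefficients in $\rho(L^j)^m|n\rangle$. This diagonal lowers one element $q$ by $j$, with weight $a_{q-j+1}\cdots a_q$. Such a move can reach $S_m$ only from $S_{m-1}$, and $S_m'$ only from $S_{m-1}'$. Up to sign the two coefficients are therefore
\[
a_na_{n-1}\cdots a_{n-jm+1}\qquad\text{and}\qquad a_na_{n+1}\cdots a_{n+jm-1}.
\]
Convergence of $v_n$ at a point $r>0$ of the $z_j$-axis bounds both by $Cm!\,r^{-m}$. Using this for $n=\pm1,\dots,\pm j$, we see that both upper limits in (\ref{lead}) are at most $1/j$. This holds for every $j$.

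(c) Fix $n$. Let $c_k$ be the largest of the numbers $1$, $(a_n\cdots a_{n-l+1})^{1/l}$ and $(a_{n+1}\cdots a_{n+l})^{1/l}$ with $1\leqslant l\leqslant k$. By (\ref{lead}), $c_k=O(k^\epsilon)$ for every $\epsilon>0$. Put $\tilde a_{n-l+1}=\tilde a_{n+l}=c_{2l}^2$ for $l\geqslant1$, and define $W$ by $W_n=1$ and $W_{i-1}/W_i=\tilde a_i/a_i$. The nonzero entries of $WLW^{-1}$ are the $\tilde a_i$, so this matrix satisfies (\ref{slow}). The $c_k$ are nondecreasing and at least one, whence $\prod_{l=1}^kc_{2l}^2\geqslant c_k^k$. Thus $W_{n-k}\geqslant1\geqslant W_{n+k}$ for all $k\geqslant0$. Now use (a) and Lemma \ref{Lcomp}.
\end{proof}

In particular, if $a_n\geqslant c|n|^\epsilon$ for some $c,\epsilon>0$ and all large $n$, then no choice of the remaining entries gives a solution on any polydisc. So (\ref{slow}) cannot be weakened by requiring it for a single $\epsilon>0$ only.

We return to the setting of \cite{HH}, where the times run through $\ell_1$. Suppose that $L_g$ is a bounded operator on $\ell^2(\Z)$ with $\sup_{j\geqslant1}\|L_g^j\|<\infty$. The QR method, compare \cite{DLT} and \cite{Widom}, shows that the global solution then extends to $\ell_1$, as follows. The invertible operator $Y=\exp(-\sum z_jL_g^j)$ is holomorphic in $z\in\ell_1$. Let $\mathcal{H}_n$ be the closed span of the $e_i$ with $i\geqslant n$. The compression $M_n$ of $Y^*Y$ to $\mathcal{H}_n$ is positive and invertible, so
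\[
q_n=\langle M_n^{-1}e_n,e_n\rangle^{-1/2}M_n^{-1}e_n\in\mathcal{H}_n
\]
is real analytic on $\ell_1$. The vector $Yq_n$ is a unit vector spanning $Y\mathcal{H}_n\ominus Y\mathcal{H}_{n+1}$. The spaces $Y\mathcal{H}_n$ have zero intersection and dense union, so the $Yq_n$ form an orthonormal basis. Let $Q$ be the matrix with columns $q_n$. It is lower triangular with positive diagonal, $YQ$ is unitary, and the operator $Q^{-1}=(YQ)^*Y$ is lower triangular too. Put $L=Q^{-1}L_gQ$, and let $X_{j1}=L^j$ and $X_{j2}=iL^j$. The matrix with $(m,n)$-entry $\langle\partial_\sigma(Yq_n),Yq_m\rangle$ is skew hermitian and equals $Q^{-1}\partial_\sigma(Q)-X_\sigma$. Hence $Q^{-1}\partial_\sigma(Q)=\pi_-(X_\sigma)$ and
\[
\partial_\sigma(L)=[L,\pi_-(X_\sigma)]=[\pi_{sh}(X_\sigma),L]=[\mathcal{B}_\sigma,L].
\]
So $L$ is a solution on $\ell_1$ with $L(0)=L_g$. By Proposition \ref{Pnec} it extends the global solution belonging to $g$.

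By the Iwasawa decomposition of \cite{Beltita}, in the form used in \cite{HH}, each coset in $G(2)(\C)/U(2)$ contains exactly one $g\in\mathcal{P}_-(\C)$. The solution that \cite{HH} attaches to this coset has the power bounded initial value $L_g=g^{-1}\Lambda g$, so it is the solution just found. The only Toeplitz matrix in $G(2)(\C)$ is $\Id$, and therefore different cosets give different solutions. All of these satisfy $a_n(0)\to1$ as $|n|\to\infty$. The preceding paragraph applies, for instance, to every Hessenberg matrix of norm at most one, so the symmetric space does not give all solutions on $\ell_1$ either.

\begin{remark}\label{Rreal}
The $\Cas$-hierarchy of \cite{HH} consists of the Lax equations for the directions $G_{j1}$, with real matrices. Let $g$ be real and $\Omega$-admissible, and put all $t_{j2}$ equal to zero. The recursion in Proposition \ref{Pformal} then involves only real matrices, so $K$ is real and we obtain a solution of the $\Cas$-hierarchy. This covers all real initial values satisfying (\ref{slow}), and for power bounded ones the solution extends to all real summable sequences of times. We do not claim that all smooth solutions of the real hierarchy arise in this way, since Lemma \ref{LBL} needs both real directions of each $z_j$.
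\end{remark}

Altogether we have proved the following result.

\begin{theorem}\label{main}
Let $\Omega$ be a polydisc, possibly all of $\C^{(\infty)}$.
\begin{enumerate}
\item[(a)] Let $g\in\mathcal{P}_-(\C)$ be $\Omega$-admissible. The entries of both factors in the formal Iwasawa decomposition $\varphi_0g=K^{-1}U$ are the Taylor series of real analytic functions on $\Omega$, and $U(z)$ is a unitary operator on $\ell^2(\Z)$ for every $z\in\Omega$. The matrices $KG_\sigma K^{-1}$ form a solution of the $\Csh$-hierarchy with tau functions $\|v_n\|^2$.
\item[(b)] Every smooth solution on $\Omega$ is of this form. Two admissible matrices $g$ and $g'$ give the same solution if and only if $g'g^{-1}$ is a Toeplitz matrix. Thus a Hessenberg matrix is the initial value of a smooth solution on $\Omega$ if and only if it is $\Omega$-admissible, and this solution is unique.
\item[(c)] Every Hessenberg matrix satisfying (\ref{slow}) is the initial value of a global solution. A positive sequence $(a_n)$ is the leading diagonal of the initial value of some smooth solution on $\Omega$ if and only if it satisfies (\ref{lead}).
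\item[(d)] Every solution with smooth coefficients on $\ell_1$ is the continuous extension of a global solution from (a). Such an extension exists whenever $L_g$ is a power bounded operator. The solutions constructed in \cite{HH} are those with $g\in G(2)(\C)$, and they are in bijection with $G(2)(\C)/U(2)$.
\end{enumerate}
\end{theorem}

\end{document}
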